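\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\PAut}{\operatorname{PAut}}
\newcommand{\POut}{\operatorname{POut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gr}{\mathrm{gr}_\bullet}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pa}{\mathfrak{p}}
\newcommand{\po}{\mathfrak{o}}
\newcommand{\fl}{\mathfrak{f}}
\newcommand{\sm}{\smallsetminus}

\numberwithin{equation}{section}

\begin{document}

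\title[Pure symmetric automorphisms and Koszulness]{Pure symmetric automorphisms, Gr\"obner bases, and Koszulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-P\'erez and Mendon\c{c}a determined the graphs $\Gamma$ for which the lower central series Lie algebra of $\PAut(A_\Gamma)$ is Koszul. We give a short proof of their theorem, which treats $\POut(A_\Gamma)$ at the same time. If their condition on $\Gamma$ holds, the defining relations of the quadratic dual already form a Gr\"obner basis. If it fails, the problem reduces to the free group of rank four, where we replace a computer calculation of Conner and Goetz by an abelian subalgebra that is too large for a Koszul resolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_\Gamma$ be the right-angled Artin group (RAAG) of a finite graph $\Gamma$. An automorphism of $A_\Gamma$ is \emph{pure symmetric} if it preserves the conjugacy class of every vertex. These automorphisms form a group $\PAut(A_\Gamma)$, whose quotient by the inner automorphisms is $\POut(A_\Gamma)$. Laurence \cite{Laurence} showed that both groups are generated by the \emph{partial conjugations} $c_K^v$. Here $K$ is a connected component of $\Gamma\sm\st(v)$, and $c_K^v$ conjugates the vertices of $K$ by $v$ and fixes the others.

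Fix a field $k$ of characteristic $0$. The lower central series of a group $G$ gives a graded Lie algebra $\gr(G)=\bigoplus_n\gamma_n(G)/\gamma_{n+1}(G)\otimes k$. It is \emph{Koszul} if its enveloping algebra $U$ is, that is, if $\Ext_U^{p,q}(k,k)=0$ for $p\ne q$. This holds for RAAGs by work of Fr\"oberg \cite{Froberg}. It fails for $\PAut(F_n)$ when $n\geq4$, as Conner and Goetz \cite{ConnerGoetz} found by computer. Mart\'inez-P\'erez and Mendon\c{c}a \cite[Theorem~A]{MPM} proved that $\gr(\PAut(A_\Gamma))$ is Koszul exactly when the following holds.
\begin{itemize}
\item[(*)] There are no pairwise non-adjacent vertices $v_1,\dots,v_4$ lying in four different components of $\Gamma\sm\bigcap_{i=1}^4\lk(v_i)$.
\end{itemize}
We prove their theorem in a slightly stronger form. The algebra $U(\gr(G))$ below is quadratic, and its quadratic dual is the quotient of an exterior algebra by an ideal $I$.

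\begin{teo}\label{teoA}
Let $G$ be $\PAut(A_\Gamma)$ or $\POut(A_\Gamma)$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ satisfies (*);
\item $I$ has a quadratic Gr\"obner basis, for suitable variables and monomial order;
\item $\gr(G)$ is Koszul.
\end{enumerate}
\end{teo}

The proof of $(1)\Rightarrow(3)$ in \cite{MPM} builds a subnormal series from the relative automorphism groups of Day and Wade \cite{DayWade}. It then finds presentations for the groups that occur, analyzes the Fouxe-Rabinovitch factors, and transfers the extensions to Lie algebras. None of this is needed here. The ideal $I$ is generated by products of two linear forms. We order the components $K$ by their number of neighbours and check Buchberger's criterion, which takes two cases (Lemma~\ref{overlap}). This does not recover the decompositions of the groups obtained in \cite{MPM}. Gr\"obner bases were used earlier to prove Koszulness for $\PAut(F_3)$ in \cite{ConnerGoetz} and for almost-direct products of free groups in \cite{Cohen}.

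For the converse we retract onto the case of $F_4$, as in \cite[Lemma~3.3]{MPM}. At that point \cite{MPM} quotes the computation of \cite{ConnerGoetz}. We settle this case by hand, using the following result.

\begin{teo}\label{teoB}
The Lie algebras $\gr(\POut(F_4))$ and $\gr(\PAut(F_4))$ contain abelian subalgebras of dimensions $3$ and $4$, respectively.
\end{teo}

Koszulness would bound these dimensions by $2$ and $3$. The subalgebras are spanned by partial conjugations and one element of degree $6$ in the kernel of the Johnson homomorphism of $\PAut(F_3)$. This kernel is known from work of Darn\'e, Enomoto and Satoh \cite{DES}; see also \cite{ES}, where the Johnson image is studied with trace maps. We include a short counting proof that it is non-zero. Its connection with Koszulness appears to be new. A reader who accepts the computation of \cite{ConnerGoetz} can skip Section~\ref{sec.F4}.

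\section{The associated graded Lie algebra and its quadratic dual}

To treat both groups at once, put $X=\Gamma$ if $G=\POut(A_\Gamma)$, and $X=\Gamma\sqcup\{\infty\}$ with $\infty$ an isolated vertex if $G=\PAut(A_\Gamma)$. The letters $u,v,w$ denote vertices of $\Gamma$. Subgraphs are full, and non-adjacent vertices are understood to be distinct.

Let $\Pi_v$ be the set of components of $X\sm\st(v)$, and let $[x]_v\in\Pi_v$ be the one containing $x$. For a subgraph $K$, let $\partial K$ be the set of vertices outside $K$ with a neighbour in $K$. If $K$ is connected and $v\notin K$, then
\begin{equation}\label{boundary}
K\in\Pi_v\iff\partial K\subseteq\lk(v).
\end{equation}

Let $v,w$ be non-adjacent. Following \cite[Lemma~2.1]{DayWade2018}, we call $K\in\Pi_v$ \emph{dominant} if $w\in K$, \emph{shared} if $K\in\Pi_w$, and \emph{subordinate} if $K\subseteq[v]_w$. Exactly one of these holds. Indeed, if $w\notin K$ then $K$ misses $\st(w)$. Either $\partial K\subseteq\lk(w)$ and $K$ is shared, or a vertex of $\partial K\sm\lk(w)$ joins $K$ to $v$ outside $\st(w)$.

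By Toinet \cite[Theorem~3.1]{Toinet} and Koban and Piggott \cite[Theorem~3.3]{KobanPiggott}, the following are defining relations for $\PAut(A_\Gamma)$ on the partial conjugations; see also \cite[Section~2]{DayWade2018}.
\begin{itemize}
\item[(R1)] $[c_K^v,c_L^w]=1$ if $v\in\st(w)$, if one of $K,L$ is subordinate, or if $K\neq L$ are both shared.
\item[(R2)] $[c_L^vc_D^v,c_L^w]=1$ if $L$ is shared and $D=[w]_v$.
\end{itemize}
For $\POut(A_\Gamma)$ one adds the relations $\prod_Kc_K^v=1$.

The next lemma is a symmetric form of the presentation in \cite[Theorem~B]{MPM}, which for free groups goes back to \cite{BerceanuPapadima}. We give a direct version of their exponential argument.

\begin{lemma}\label{presentation}
The Lie algebra $\gr(G)$ has generators $c_K^v$, for $v\in\Gamma$ and $K\in\Pi_v$, and defining relations
\begin{itemize}
\item[(a)] $\sum_{K\in\Pi_v}c_K^v=0$;
\item[(b)] $[c_K^v,c_L^w]=0$ if $v\in\st(w)$, or if $w\notin K$, $v\notin L$ and $K\ne L$.
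\end{itemize}
\end{lemma}

\begin{proof}
Let $\g$ be the Lie algebra obtained from the presentation of $G$ by replacing products with sums and commutators with brackets. It maps onto $\gr(G)$. The factors of each product in the relations commute in $\g$, so $c_K^v\mapsto\exp(c_K^v)$ is a homomorphism from $G$ to the units of the degree completion of $U(\g)$. It sends $\gamma_n(G)$ to elements of the form $1+(\text{terms of degree}\geq n)$. Taking the term of degree $n$ gives a Lie homomorphism $\gr(G)\to U(\g)$. The composite $\g\to\gr(G)\to U(\g)$ is the canonical embedding, so $\g\cong\gr(G)$.

If $G=\PAut(A_\Gamma)$, define $c^v_{\{\infty\}}$ by (a). Let $v,w$ be non-adjacent, let $D=[w]_v$, and let $L\in\Pi_w$ be non-dominant and different from $\{\infty\}$. If $L$ is subordinate, (R1) says that $c_L^w$ commutes with all $c_K^v$ with $K\ne\{\infty\}$. If $L$ is shared, (R1) and (R2) say that it commutes with $c_L^v+c_D^v$ and all $c_K^v$ with $K\ne L,D,\{\infty\}$. By (a), in either case the listed elements have the same span as the $c_K^v$ with $K\ne L,D$. Hence (R1) and (R2) are equivalent to (b).
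\end{proof}

Write $\g=\gr(G)$. Then $\g_1=\bigoplus_vW_v$, where $W_v$ is spanned by the $c_K^v$. For $x,y\in X\sm\st(v)$ define $\omega^v_{xy}\in W_v^*\subseteq\g_1^*$ by
\[
\omega^v_{xy}\Big(\sum_Kt_Kc_K^v\Big)=t_{[x]_v}-t_{[y]_v}.
\]
These forms span $W_v^*$ and satisfy $\omega^v_{xy}+\omega^v_{yz}=\omega^v_{xz}$. They depend only on the components of $x$ and $y$, so we also use components as subscripts.

The quadratic dual of $U(\g)$ is $Q=E/I$, where $E$ is the exterior algebra on $\g_1^*$ and $I$ is generated by the annihilator of the relations (b). For non-adjacent $v,w$, the $c_K^v$ with $w\notin K$ form a basis of $W_v$, with dual basis $\omega^v_{Kw}$. In the resulting basis $c_K^v\wedge c_L^w$ of $W_v\wedge W_w$, the relations (b) are all the elements except those with $K=L$. Therefore $I$ is generated by the \emph{basic relations}
\[
\rho(v,w;S)=\omega^v_{Sw}\,\omega^w_{Sv}\qquad(v,w\text{ non-adjacent},\ S\in\Pi_v\cap\Pi_w),
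\]
which we consider up to sign. For $G=\PAut(A_\Gamma)$ these are a factored form of the generalized Brownstein--Lee relations of \cite{Ardaiz}. We will use that
\begin{equation}\label{triple}
\omega^v_{xw}\,\omega^w_{xv}\ \text{ is basic or zero whenever $v,w,x$ are pairwise non-adjacent.}
\end{equation}
Indeed, the first factor vanishes if $[x]_v$ is dominant, and the second if it is subordinate.

We need two standard facts.
\begin{itemize}
\item[(K1)] $U(\g)$ is Koszul if and only if $Q$ is. In that case $k$ has a free resolution over $U(\g)$ with $n$th term $U(\g)\otimes Q_n^*$ \cite[Chapter~2]{Quadratic}.
\item[(K2)] If $I$ has a quadratic Gr\"obner basis, then $E/I$ is Koszul \cite[Chapter~4]{Quadratic}, \cite[Section~6]{Yuzvinsky}.
\end{itemize}

\section{A quadratic Gr\"obner basis}

Condition (*) is equivalent to the following.
\begin{itemize}
\item[(**)] For every $\Lambda\subseteq\Gamma$, at most three components of $\Gamma\sm\Lambda$ contain a vertex whose link contains $\Lambda$.
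\end{itemize}
Indeed, four vertices violating (**) are pairwise non-adjacent and remain separated when $\Lambda$ is enlarged to their common link. Conversely, four vertices violating (*) violate (**), with $\Lambda$ their common link.

Call $K\in\bigcup_v\Pi_v$ \emph{active} if it contains a vertex $w\in\Gamma$ with $\partial K\subseteq\lk(w)$. In particular $\{\infty\}$ is not active. Fix a total order on $\bigcup_v\Pi_v$ such that $K>L$ whenever
\[
|\partial K|<|\partial L|,\quad\text{or}\quad|\partial K|=|\partial L|\text{ and $L$ is active while $K$ is not}.
\]

\begin{lemma}\label{order}
Let $S$ be shared for $v,w$, and let $D=[w]_v$. If $D>S$, then $\partial D=\partial S$ and both $D$ and $S$ are active.
\end{lemma}

\begin{proof}
We have $\partial S\subseteq\lk(v)\cap\lk(w)\subseteq\partial D$. So $D>S$ forces $\partial D=\partial S\subseteq\lk(w)$. Then $D$ is active, and hence so is $S$.
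\end{proof}

For $K\in\Pi_v$ put $e_K^v=\omega^v_{KO}$, where $O$ is the least element of $\Pi_v$. The non-zero $e_K^v$ form a basis of $\g_1^*$, and we take them as variables. Order them so that $e_K^v>e_L^v$ when $K>L$, and order commutative monomials lexicographically. Writing $\ini$ for the leading monomial, we have
\[
\omega^v_{KL}=e_K^v-e_L^v,\qquad\ini(\omega^v_{KL})=e^v_{\max(K,L)}\quad(K\ne L).
\]
Thus, up to sign, $\rho(v,w;S)=(e_K^v-e_A^v)\,\omega^w_{Sv}$ with $K>A$ and $\{K,A\}=\{S,[w]_v\}$.

A \emph{term} is a scalar multiple of a formal product $m\rho$, where $m$ is a monomial of $E$ and $\rho$ is basic. Its \emph{weight} is the commutative monomial $m\cdot\ini(\rho)$, which need not be squarefree.

\begin{lemma}\label{overlap}
Assume (*). Let $\rho=(e_K^v-e_A^v)\alpha$ and $\rho'=(e_K^v-e_B^v)\beta$ be distinct basic relations written as above, with $K>A,B$, $\alpha\in W_w^*$ and $\beta\in W_u^*$. Then $u\ne w$, and $\rho\beta+\rho'\alpha$ is a sum of terms of weight less than $e_K^v\ini(\alpha)\ini(\beta)$.
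\end{lemma}

\begin{proof}
We have $\rho\beta+\rho'\alpha=\lambda\alpha\beta$, where $\lambda=\omega^v_{BA}$. If $A=B$, this is zero. Moreover $u\neq w$ in that case, because $v$, $w$ and $\{K,A\}$ determine the relation.

Let $A\ne B$, so that $\ini(\lambda)<e_K^v$. We will find non-zero $\alpha'\in W_w^*$ and $\beta'\in W_u^*$ with $\ini(\alpha')\le\ini(\alpha)$ and $\ini(\beta')\le\ini(\beta)$, such that each of
\[
\alpha'\beta',\qquad\lambda(\alpha-\alpha'),\qquad\lambda(\beta-\beta')
\]
is basic or zero. The required sum is then
\[
\lambda\alpha\beta=\lambda\cdot\alpha'\beta'+\lambda(\alpha-\alpha')\cdot\beta-\lambda(\beta-\beta')\cdot\alpha'.
\]

\medskip
\noindent{\bf Case 1:} $K$ is the shared component in both relations. Then $w\in A$ and $u\in B$, so $u,w$ are non-adjacent, and
\[
\lambda=\omega^v_{uw},\qquad\alpha=\omega^w_{Kv},\qquad\beta=\omega^u_{Kv}.
\]
Take $\alpha'=\omega^w_{Ku}$ and $\beta'=\omega^u_{Kw}$. The three products are $\rho(w,u;K)$, $\omega^v_{uw}\omega^w_{uv}$ and $-\omega^v_{wu}\omega^u_{wv}$. They are basic or zero by \eqref{triple}.

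Let $D=[u]_w$. If $D<K$, then $\ini(\alpha')=e_K^w\le\ini(\alpha)$. If $v\in D$, then $\alpha'=\alpha$. Otherwise Lemma~\ref{order} gives $\partial D=\partial K\subseteq\lk(v)$, so $D\in\Pi_v$ by \eqref{boundary}. Then $D=[u]_v=B<K$, a contradiction. So $\ini(\alpha')\le\ini(\alpha)$, and by symmetry $\ini(\beta')\le\ini(\beta)$.

\medskip
\noindent{\bf Case 2:} $K$ is the dominant component in one of the relations, say in $\rho'$. Then $u\in K$, the component $B$ is shared for $v,u$, and $\beta=\omega^u_{Bv}$. By Lemma~\ref{order}, $K$ and $B$ are active and have the same boundary $\Lambda\subseteq\lk(v)\cap\lk(u)$. Let $C$ be the component of $\Gamma\sm\Lambda$ containing $v$. By (**), the only components of $\Gamma\sm\Lambda$ containing a vertex whose link contains $\Lambda$ are $K$, $B$ and $C$.

If $K$ were also dominant in $\rho$, Lemma~\ref{order} would make $A$ a fourth such component. So $K$ is shared for $v,w$, and
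\[
w\in A,\qquad\lambda=\omega^v_{Bw},\qquad\alpha=\omega^w_{Kv}.
\]
In particular $u,w$ are non-adjacent. Since $\Lambda=\partial K\subseteq\lk(w)$ and $w\notin K\cup B$, we get $w\in C$. By \eqref{boundary}, $B\in\Pi_w$ and $C\in\Pi_u$, and the latter gives $\beta=\omega^u_{Bw}$.

Take $\alpha'=\omega^w_{KB}=-\omega^w_{Bu}$ and $\beta'=\beta$. The three products are $-\rho(w,u;B)$, $\rho(v,w;B)$ and $0$. Finally $\ini(\alpha')=e_K^w\le\ini(\alpha)$.
\end{proof}

\begin{prop}\label{groebner}
If $\Gamma$ satisfies (*), the basic relations form a Gr\"obner basis of $I$.
\end{prop}

\begin{proof}
This is Buchberger's argument. Write a non-zero homogeneous $f\in I$ as a sum of terms whose largest weight $\mu$ is as small as possible.

Suppose that $\mu$ is not squarefree. In each term $m\rho$ of weight $\mu$, the monomial $m$ contains the leading variable of a linear factor $\ell$ of $\rho$. Since $\ell\rho=0$, the term is a sum of terms of smaller weight. This contradicts the choice of $\mu$.

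So $\mu$ is squarefree. Any two terms $m\rho$ and $m'\rho'$ of weight $\mu$ are proportional modulo terms of smaller weight. For $\rho\ne\rho'$, this follows from $\rho'\rho=\rho\rho'$ if $\ini(\rho)$ and $\ini(\rho')$ are coprime, and from Lemma~\ref{overlap} if they are not. We may therefore assume that exactly one term $m\rho$ has weight $\mu$. Then $\ini(f)=\mu$ is divisible by $\ini(\rho)$.
\end{proof}

\section{An obstruction for the free group of rank four}\label{sec.F4}

Put $\pa_n=\gr(\PAut(F_n))$ and $\po_n=\gr(\POut(F_n))$, and write $c_{ij}$ for the partial conjugation of $x_i$ by $x_j$. By the proof of Lemma~\ref{presentation}, the defining relators of $\pa_n$ are
\begin{equation}\label{mccool}
[c_{ij},c_{lj}],\qquad[c_{ij},c_{lm}],\qquad[c_{ij},c_{il}+c_{jl}]\qquad(i,j,l,m\text{ distinct}),
\end{equation}
and $\po_n$ is obtained by killing the elements $\iota_j=\sum_{i\neq j}c_{ij}$.

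Let $\fl_n$ be the free Lie algebra on $x_1,\dots,x_n$. The \emph{Johnson homomorphism} $\tau\colon\pa_n\to\Der(\fl_n)$ sends $c_{ij}$ to the derivation that takes $x_i$ to $[x_j,x_i]$ and kills the other generators. Note that $\tau(\iota_j)=\ad x_j$. We give $c_{ij}$ the same multidegree as $x_j$.

A derivation $\delta$ is \emph{tangential} if $\delta(x_i)=[a_i,x_i]$ for some $a_i\in\fl_n$. The $a_i$ are unique if we require that $a_i$ has no linear term in $x_i$, and we write $\delta=(a_1,\dots,a_n)$. Let $\tr$ be the projection from the free associative algebra to the space of cyclic words, and let $a|_i$ be the part of $a$ made of words ending in $x_i$. The \emph{divergence} is $\dv\delta=\sum_i\tr(a_i|_i)$. Alekseev and Torossian \cite[Section~3]{AT} show that tangential derivations form a Lie algebra, on which
\[
\dv[\delta,\delta']=\delta(\dv\delta')-\delta'(\dv\delta).
\]
Since $\dv\tau(c_{ij})=0$, the divergence vanishes on $\tau(\pa_n)$, and in particular on inner derivations.

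\begin{lemma}[cf.\ \cite{DES,ES}]\label{kernel}
There is a non-zero $\zeta\in\pa_3$ of degree $6$ with $\tau(\zeta)=0$.
\end{lemma}

\begin{proof}
Write $x,y,z$ for $x_1,x_2,x_3$, and let $V$ be the part of $\fl_3$ of multidegree $(2,2,2)$. We count copies of the sign representation of $S_3$.

By Brandt's formula \cite{Brandt}, a linear substitution $g$ of the generators has trace $\frac16\sum_{d\mid6}\mu(d)\operatorname{Tr}(g^d)^{6/d}$ in degree $6$ of $\fl_3$, where $\mu$ is the M\"obius function. Take $g$ to be a permutation times $\operatorname{diag}(t_1,t_2,t_3)$ and extract the coefficient of $t_1^2t_2^2t_3^2$. On the identity, a transposition and a $3$-cycle, the character of $V$ takes the values
\[
\tfrac{90-6}{6}=14,\qquad\tfrac{-12}{6}=-2,\qquad\tfrac{-9+3}{6}=-1.
\]
So $V$ contains the sign representation $3$ times and the two-dimensional irreducible representation $\mathrm{St}$ $5$ times.

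By Lemma~\ref{presentation}, $\po_3$ is free on $c_{21},c_{32},c_{13}$. The group $S_3$ acts on these by the permutation action twisted by the sign, so the part $V'$ of $\po_3$ of multidegree $(2,2,2)$ is isomorphic to $V$. The tangential derivations of this multidegree form $V^3$, and the inner ones form the diagonal. The quotient $T\cong V\otimes\mathrm{St}$ contains the sign representation $5$ times. Now $\tau$ induces an equivariant map $\bar\tau\colon V'\to T$ with $\dv\circ\bar\tau=0$. We claim that $\dv$ has rank at least $3$ on the sign-isotypic part of $T$.

The cyclic words $xxyyzz$, $xxyzyz$ and $xyzxyz$ lie in different $S_3$-orbits, and none is fixed by a transposition. Let $\varphi_i$ be the linear form with value $\operatorname{sgn}(\sigma)$ on the $\sigma$-translate of the $i$th of them, and value $0$ outside its orbit. The forms $\varphi_i\circ\dv$ vanish on the other isotypic parts of $T$, so it suffices to show that they are independent.

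Let $p=p_1p_2p_3p_4$ be a word in $y,z$, and let $\bar p$ be its reverse. Put $p\cdot x=[p_1,[p_2,[p_3,[p_4,x]]]]$ and $a_p=[p\cdot x,x]$. Then $a_p|_1=(p\cdot x)x-xpx$. The identity $\tr([a,b]c)=-\tr(b[a,c])$ gives $\tr((p\cdot x)x)=\tr((\bar p\cdot x)x)$, so
\[
\dv(a_{\bar p}-a_p,0,0)=\tr(xxp)-\tr(xx\bar p).
\]
For $p=yyzz$ and $p=yzyz$, the values of $(\varphi_1,\varphi_2,\varphi_3)$ on this element are $(2,0,0)$ and $(0,2,0)$. Next let $a=[[y,[z,[x,y]]],[z,x]]$. The words $yzxyzx$ and $zyxzyx$ have coefficients $1$ and $0$ in $a$, so $\varphi_3(\dv(a,0,0))=1$. This proves the claim.

Thus $\bar\tau$ maps the $3$-dimensional sign-isotypic part of $V'$ into a space of dimension at most $5-3=2$. Lift a non-zero element of its kernel to $\zeta'\in\pa_3$ of multidegree $(2,2,2)$. Then $\tau(\zeta')=\ad b$ for some $b\in V$. The element $\zeta=\zeta'-b(\iota_1,\iota_2,\iota_3)$ is killed by $\tau$ and has non-zero image in $\po_3$.
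\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoB}]
For $i\le3$ put $m_i=c_{i4}$ and $n_i=c_{4i}$. By Lemma~\ref{presentation}, killing the $m_i$ in $\po_4$ gives $\pa_3$, with $x_4$ in the role of $\infty$. So the natural maps $\pa_3\to\pa_4\to\po_4$ have injective composite, and $\zeta$ is non-zero in both $\pa_4$ and $\po_4$. The $m_i$ commute, and span a space of dimension $3$ in $\pa_4$ and of dimension $2$ in $\po_4$. It remains to prove that $[\zeta,m_i]=0$ in $\pa_4$.

Let $M\subseteq\pa_4$ be the span of the elements
\begin{equation}\label{spanM}
[n_{j_1},[\dots,[n_{j_r},m_i]\dots]]\qquad(r\ge0).
\end{equation}
For $\{i,j,l\}=\{1,2,3\}$, the relations \eqref{mccool} give
\begin{align*}
[c_{ij},n_i]&=-[n_j,n_i],&[c_{ij},n_j]&=[c_{ij},n_l]=0,\\
[c_{ij},m_i]&=-[c_{ij},m_j]=-[n_j,m_i],&[c_{ij},m_l]&=0.
\end{align*}
Hence $[\pa_3,M]\subseteq M$, and so $[\zeta,m_i]\in M$. Since $\tau(\pa_3)$ kills $x_4$, the element $\zeta$ acts as zero on all of $\fl_4$. Therefore $\tau[\zeta,m_i]=0$.

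Finally, $\tau$ is injective on $M$. Each $\tau(n_j)$ kills $x_1,x_2,x_3$. So the image of \eqref{spanM} kills the two of these generators other than $x_i$, and sends $x_i$ to
\[
[[x_{j_r},[\dots,[x_{j_1},x_4]\dots]],x_i].
\]
The only word of this element that begins with $x_4$ is $\pm x_4x_{j_1}\cdots x_{j_r}x_i$. So the elements \eqref{spanM} have linearly independent images.
\end{proof}

\begin{prop}\label{F4}
Neither $\po_4$ nor $\pa_4$ is Koszul.
\end{prop}

\begin{proof}
We first check that $Q_3=0$ for $\po_4$ and $Q_4=0$ for $\pa_4$. This is known \cite{JMM,ConnerGoetz}, but it follows quickly from the basic relations.

Consider $\po_4$, and let $v,w,x,y$ be the four vertices in any order. Each $W_v^*$ has dimension $2$. In $Q$, the product $W_v^*W_w^*$ is spanned by
\[
\theta=\omega^v_{xw}\omega^w_{yv}=\omega^v_{xw}\omega^w_{yx}
\]
and the element obtained from it by exchanging $x$ and $y$. The first expression for $\theta$ is annihilated by $\omega^v_{xw}$, $\omega^v_{yw}$ and $\omega^x_{wv}$, and the second by $\omega^x_{yw}$. So $W_v^*$ and $W_x^*$ annihilate $\theta$. By the symmetry $(v\,w)(x\,y)$, so do $W_w^*$ and $W_y^*$. Hence $Q_3=0$.

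For $\pa_4$, let $Q'\subseteq Q$ be generated by the forms $\omega^v_{xy}$ with $x,y\ne\infty$. We have just seen that $Q'_3=0$. The algebra $Q$ is generated over $Q'$ by one further form $t_v=\omega^v_{\infty x}$ for each $v$. The relation $\rho(v,w;\{\infty\})$ puts $t_vt_w$ in $Q'+Q't_v+Q't_w$. So $Q=Q'+\sum_vQ't_v$, and $Q_4=0$.

If $\po_4$ or $\pa_4$ were Koszul, (K1) would give a free resolution of $k$ of length at most $2$ or $3$, respectively. By the Poincar\'e--Birkhoff--Witt theorem, this resolution stays free over every subalgebra. But an abelian Lie algebra of dimension $d$ has non-zero cohomology in degree $d$. This contradicts Theorem~\ref{teoB}.
\end{proof}

\section{The Koszulness criterion}

\begin{proof}[Proof of Theorem~\ref{teoA}]
Proposition~\ref{groebner} gives $(1)\Rightarrow(2)$, and (K1) and (K2) give $(2)\Rightarrow(3)$.

Suppose that (*) fails. By (**), there are a set $\Lambda$, distinct components $L_1,\dots,L_4$ of $\Gamma\sm\Lambda$, and vertices $v_i\in L_i$ with $\Lambda\subseteq\lk(v_i)$. Let $Q^0$ be the quadratic dual for $\PAut(F_4)$ or $\POut(F_4)$, according to the type of $G$, with the vertices named $1,2,3,4$. We show that $Q^0$ is a retract of $Q$.

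Put $v_\infty=\infty$. By \eqref{triple}, the assignment $\omega^i_{ab}\mapsto\omega^{v_i}_{v_av_b}$ defines a homomorphism $s\colon Q^0\to Q$.

Define $\pi$ on $X\sm\Lambda$ by $\pi(L_j)=j$ and $\pi(\infty)=\infty$, and by $\pi=4$ on the remaining components. It is constant on each member of $\Pi_{v_i}$. We allow $i$ as a subscript of $\omega^i$ by letting it stand for a fixed element of $\{1,2,3,4\}\sm\{i\}$. Set
\[
r(\omega^{v_i}_{xy})=\omega^i_{\pi(x)\pi(y)},\qquad r(W_v^*)=0\ \text{ for }v\notin\{v_1,\dots,v_4\}.
\]
The relation $\omega^{v_i}_{xv_j}\omega^{v_j}_{xv_i}$ is sent to $\omega^i_{\pi(x)j}\,\omega^j_{\pi(x)i}$. This is zero if $\pi(x)\in\{i,j\}$, and is a basic relation otherwise. All other basic relations are sent to zero. So $r$ defines a homomorphism $Q\to Q^0$, and $rs$ is the identity.

It follows that $\Ext_{Q^0}(k,k)$ is a bigraded direct summand of $\Ext_Q(k,k)$. By Proposition~\ref{F4} and (K1), $Q^0$ is not Koszul. Hence neither $Q$ nor $\gr(G)$ is Koszul, which proves $(3)\Rightarrow(1)$.
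\end{proof}

\end{document}
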